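\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\FC}{FC}

\begin{document}

\title[Two-sided product sets]{The density threshold for two-sided product sets in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

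\begin{abstract}
Kra, Moreira, Richter and Robertson asked whether a set $A$ of positive two-sided Banach density in a countable amenable group must contain $BC\cup CB$ for some infinite sets $B$ and $C$. We prove that it must when the density is at least $\frac12$, and that no smaller density suffices in general. For an arbitrary positive density, we find infinite $B$ and $C$ such that $BC$ lies in $A$ and $CB$ lies in the union of $A$ and one conjugate of $A$. We also determine the groups for which the original question has a positive answer, among the groups whose FC-center is central and among the finitely generated virtually solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countably infinite amenable group. A sequence $(\Phi_n)$ of nonempty finite subsets of $G$ is a \emph{left F\o lner sequence} if $|g\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for all $g\in G$, a \emph{right F\o lner sequence} if the same holds with $\Phi_ng$ in place of $g\Phi_n$, and a \emph{two-sided F\o lner sequence} if it is both. The \emph{(two-sided) Banach density} of $A\subseteq G$ is
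\[
\BD(A):=\sup\Big\{\limsup_{n\to\infty}\frac{|A\cap\Phi_n|}{|\Phi_n|}\ :\ (\Phi_n)\text{ a two-sided F\o lner sequence}\Big\}.
\]

Erd\H{o}s' sumset conjecture asserted that a set of integers of positive density contains the sum of two infinite sets. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{DGJLLM} proved this for densities above $\frac12$. In an amenable group they obtained, under the same bound along a left F\o lner sequence, injective sequences with $b_ic_j\in A$ for $i\le j$ and $c_ib_j\in A$ for $i<j$. Moreira, Richter and Robertson \cite{MRR} proved the conjecture, and showed that every $A\subseteq G$ with $\BD(A)>0$ contains a product $BC$ of two infinite sets; see also Host \cite{Host}. Sums of any number of infinite sets were then found in the integers by Kra, Moreira, Richter and Robertson \cite{KMRR}, and in all countably infinite abelian groups in \cite{LS} and \cite{AJS}. When $G$ is not abelian, two sets can be multiplied in two ways, and the following was asked in \cite[Section 8]{KMRR}.

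\begin{question*}[Kra, Moreira, Richter, Robertson]
If $\BD(A)>0$, are there infinite $B,C\subseteq G$ with $BC\cup CB\subseteq A$?
\end{question*}

We call $BC\cup CB$, with $B$ and $C$ infinite, a \emph{two-sided product set}. The answer is positive for abelian groups by \cite{MRR}. It is also positive for \emph{minimally almost periodic} groups, those with no nontrivial finite-dimensional unitary representation, by the two-sided density version of Hindman's theorem due to Bergelson, Christopherson, Robertson and Zorin-Kranich \cite{BCRZ}. Charamaras and Mountakis \cite{CM} showed that the order of multiplication matters for sets that are only assumed dense along a left F\o lner sequence.

In general the answer is negative, for a simple reason. In the infinite dihedral group $D_\infty=\langle r,s\mid s^2=1,\ srs=r^{-1}\rangle$, the set $A=\{r^js:j>0\}$ has density $\frac14$ along $\Phi_n=\{r^j,r^js:|j|\le n\}$. If $BC\cup CB\subseteq A$, then one of the two sets consists of elements $r^i$ and the other of elements $r^js$. This forces $j>|i|$ for all of them, so the first set is finite.

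The real problem is therefore to find how much density is needed. Our first two theorems determine this exactly.

\begin{thm}\label{main}
If $\BD(A)\ge\frac12$, then there are infinite $B,C\subseteq G$ such that $BC\cup CB\subseteq A$.
\end{thm}

\begin{thm}\label{sharp}
There is a countable locally finite group which has, for every $\alpha<\frac12$, a subset $A$ with $\BD(A)>\alpha$ that contains no two-sided product set. Moreover, $D_\infty^n$ has such a subset of density $\frac12-2^{-n-1}$.
\end{thm}

Below the threshold, one conjugate of $A$ makes up for the failure.

\begin{thm}\label{conjugate}
If $\BD(A)>0$, then there are infinite $B,C\subseteq G$ and $g\in G$ such that $BC\subseteq A$ and $CB\subseteq A\cup gAg^{-1}$.
\end{thm}

Our last theorem describes where counterexamples occur. Let $Z(G)$ be the center of $G$, and let $\FC(G)$ be its \emph{FC-center}, the normal subgroup of elements with finitely many conjugates.

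\begin{thm}\label{groups}
\leavevmode
\begin{enumerate}
\item[(a)] If $G/\FC(G)$ is not minimally almost periodic, then some $A\subseteq G$ with $\BD(A)>0$ contains no two-sided product set.
\item[(b)] If $G/Z(G)$ is minimally almost periodic, then every $A\subseteq G$ with $\BD(A)>0$ contains a two-sided product set.
\end{enumerate}
\end{thm}

This is a complete dichotomy when $\FC(G)=Z(G)$, for instance when all nontrivial conjugacy classes are infinite. Part (b) includes the two cases that were known before.

Here is the idea behind Theorem \ref{main}. As in \cite{DGJLLM}, the elements of $B$ and $C$ are chosen alternately. This produces four kinds of products: $bc$ and $cb$, each with either $b$ or $c$ chosen first. A union bound over the four kinds requires density above $\frac34$. We attach a kernel to each of the two orders of choice and show that the kernels interact only through a certain $\sigma$-algebra. On this $\sigma$-algebra a single product, $bc$ or $cb$, behaves in the same way in both orders. A union bound over two events is then enough. The comparison of the two orders extends the one made in \cite{MRR} and \cite{Host} for the product $bc$ alone. Since both products are present here, it involves triple correlations, which we control by a theorem of Bergelson, McCutcheon and Zhang. Density exactly $\frac12$ needs a further argument.

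Section \ref{prelim} collects the tools. Theorems \ref{main} and \ref{conjugate} are proved in Sections \ref{high} and \ref{oneconj}. The counterexamples are built in Section \ref{counter}, and Theorem \ref{groups}(b) is proved in Section \ref{map}.

The group $G$ is always countably infinite and amenable. For a nonempty finite set $\Phi$, the symbol $\E_{g\in\Phi}$ denotes the average over $\Phi$.

\section{Preliminaries}\label{prelim}

\subsection{Invariant means}

An \emph{invariant mean} is a positive linear functional $m$ on $\ell^\infty(G)$ with $m(1)=1$ that is invariant under both left and right translations. We write $m(A)$ for $m(1_A)$, and $m_b$ for the mean in the variable $b$. Finite sets have mean zero. Every weak* limit point of the averages along a two-sided F\o lner sequence is an invariant mean, and the invariant means form a weak* compact set. Hence for each $A\subseteq G$ there is one with $m(A)\ge\BD(A)$. From now on, $m$ denotes an invariant mean.

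Let $X=\beta G$ be the Stone--\v{C}ech compactification. We identify a bounded function on $G$ with its continuous extension to $X$, and a subset of $G$ with its closure, which is clopen. The letters $p,q$ denote points of $X$, while $b,c,g,h,t$ denote elements of $G$. The mean $m$ is integration against a probability measure $\mu$ on the $\sigma$-algebra $\cB$ generated by the clopen sets, and $\ell^\infty(G)$ is dense in $L^1(\mu)$. Left and right translations extend to commuting $\mu$-preserving homeomorphisms $q\mapsto gq$ and $q\mapsto qg$. We let $\cI\subseteq\cB$ be the $\sigma$-algebra of sets invariant under all the conjugations $q\mapsto g^{-1}qg$.

Call $D\in\ell^\infty(G)$ \emph{left convergent} if its averages converge along every left F\o lner sequence, and define \emph{right convergent} likewise. Interlacing two sequences shows that the limit does not depend on the sequence. If $(\Phi_n)$ is left F\o lner, then so is $(\Phi_nc_n)$ for any $c_n\in G$. The averages $\E_{g\in\Phi_n}D(gc)$ therefore converge uniformly in $c$, and applying $m_c$ identifies the limit. By continuity,
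\begin{equation}\label{uniform}
\sup_{q\in X}\big|\E_{g\in\Phi_n}D(gq)-m(D)\big|\longrightarrow0 .
\end{equation}
For right convergent $D$ and right F\o lner $(\Phi_n)$, the same holds with $D(qg)$.

\subsection{Almost periodicity and weak mixing}

Let $\kappa:G\to K$ be the Bohr compactification. We give $K$ its Baire $\sigma$-algebra and Haar measure. The map $\kappa$ extends continuously to $X$, satisfies $\kappa(gqh)=\kappa(g)\kappa(q)\kappa(h)$, and carries $\mu$ to Haar measure. Let $\cK\subseteq\cB$ be the $\sigma$-algebra generated by $\kappa$; it is invariant under translations. For $f\in L^2(\mu)$, define $\wh f\in L^2(K)$ by
\[
\E(f\mid\cK)=\wh f\circ\kappa .
\]
By the Peter--Weyl theorem, the matrix coefficients of the finite-dimensional unitary representations of $G$ span a dense subspace of $L^2(\cK)$.

The first part of the next statement is the mean ergodic theorem, and the second is the weak mixing theorem; see \cite{Dye}.

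\begin{fact}\label{mixing}
Let $\pi$ be a unitary representation of $G$, and let $v,w$ be vectors.
\begin{enumerate}
\item[(i)] The function $g\mapsto\langle\pi(g)v,w\rangle$ is left and right convergent. Its mean is $\langle v_0,w\rangle$, where $v_0$ is the projection of $v$ onto the invariant vectors.
\item[(ii)] If $v$ is orthogonal to every finite-dimensional invariant subspace, then $g\mapsto|\langle\pi(g)v,w\rangle|$ is left and right convergent with mean $0$.
\end{enumerate}
\end{fact}

Inversion exchanges left and right F\o lner sequences, so both parts remain true with $\pi(g^{-1})$ in place of $\pi(g)$.

\subsection{A result of Bergelson, McCutcheon and Zhang}

A \emph{triple correlation} is a function on $G$ of the form
\begin{equation}\label{triple}
g\longmapsto\int f_0\cdot(f_1\circ S^g)\cdot(f_2\circ S^gT^g)\,d\nu ,
\end{equation}
where $S$ and $T$ are commuting measure preserving left actions of $G$ on a probability space $(Y,\nu)$ and $f_0,f_1,f_2\in L^\infty(\nu)$. Only countably many translates of the $f_i$ are involved, so $Y$ may be taken to be standard. The following is contained in the norm convergence theorem of \cite{BMZ}; see also \cite{Austin}.

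\begin{fact}\label{roth}
Every triple correlation is left convergent.
\end{fact}

\begin{df}
Let $\fR$ be the linear span of the triple correlations. Let $\fD$ be the set of $D\in\fR$ for which $g\mapsto D(g^{-1})$ also belongs to $\fR$, and let $\cD\subseteq\cB$ be the $\sigma$-algebra generated by $\fD$.
\end{df}

\begin{lemma}\label{algebra}
The set $\fD$ is a unital algebra, closed under complex conjugation and under translations. Its elements are left and right convergent. It contains the matrix coefficients of all finite-dimensional unitary representations, and all functions
\begin{equation}\label{dual}
D(b)=\int f(bq)f'(qb)\psi(q)\,d\mu(q),\qquad f,f',\psi\in L^\infty(\mu).
\end{equation}
\end{lemma}

\begin{proof}
A product of two triple correlations is a triple correlation on the product space. If $D$ is given by \eqref{triple}, then $g\mapsto D(hg)$ is obtained by replacing $f_1,f_2$ with $f_1\circ S^h$ and $f_2\circ S^hT^h$. The composition of $D$ with an automorphism of $G$ is also a triple correlation. Hence so is $g\mapsto D(gh)=D(h\cdot h^{-1}gh)$. This gives the first assertion, and the second follows from Fact \ref{roth}.

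If $\rho:G\to U(d)$ is a representation, then
\[
\rho_{ij}(g)=\sum_l\int_{U(d)}\overline{x_{jl}}\,(\rho(g)x)_{il}\,dx
\]
lies in $\fR$. Since $\rho_{ij}(g^{-1})=\overline{\rho_{ji}(g)}$, it lies in $\fD$. Finally, for $D$ as in \eqref{dual}, the substitutions $q\mapsto qb^{-1}$ and $q\mapsto bq$ give
\[
D(b)=\int f'(q)\psi(qb^{-1})f(bqb^{-1})\,d\mu,\qquad
D(b^{-1})=\int f(q)\psi(bq)f'(bqb^{-1})\,d\mu .
\]
Both are triple correlations for the commuting left actions $q\mapsto qb^{-1}$ and $q\mapsto bq$.
\end{proof}

In particular, $\cK\subseteq\cD$, and $\fD$ is dense in $L^2(\cD)$.

\section{The high density case}\label{high}

Theorem \ref{main} follows from a statement in which $BC$ and $CB$ may have different targets.

\begin{thm}\label{twosets}
Let $A,A'\subseteq G$. Suppose that $m(A)+m(A')>1$, or that $A=A'$ and $m(A)=\frac12$. Then there are infinite $B,C\subseteq G$ with $BC\subseteq A$ and $CB\subseteq A'$.
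\end{thm}

The case $A'=G$ is the product set theorem of \cite{MRR}, which we do not use.

\subsection{Two kernels}

Let $k:G\times G\to\mathbb R$ be bounded. There are unique $W_k,W_k'\in L^\infty(\mu\otimes\mu)$ such that, for all $\varphi,\psi\in\ell^\infty(G)$,
\begin{align*}
\int W_k\cdot(\varphi\otimes\psi)&=m_b\,m_c\;k(b,c)\varphi(b)\psi(c),\\
\int W_k'\cdot(\varphi\otimes\psi)&=m_c\,m_b\;k(b,c)\varphi(b)\psi(c).
\end{align*}
Indeed, each right-hand side defines a linear functional on the span of the indicators of clopen rectangles. This functional has norm at most $\|k\|_\infty$ with respect to the norm of $L^1(\mu\otimes\mu)$, and the span is dense. The maps $k\mapsto W_k$ and $k\mapsto W_k'$ are linear, preserve order, and fix constants. By approximation,
\begin{equation}\label{kernel}
\int W_k\cdot(\varphi\otimes\psi)=m_b\,\varphi(b)\int k(b,q)\psi(q)\,d\mu(q)
\end{equation}
for all $\varphi\in\ell^\infty(G)$ and $\psi\in L^1(\mu)$, and similarly for $W_k'$.

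When $k$ takes values in $\{0,1\}$, we put
\[
Q_b:=\{c\in G:k(b,c)=1\},\qquad P_c:=\{b\in G:k(b,c)=1\}.
\]
The next lemma is a form of the alternating construction of \cite{DGJLLM}. The overlap of the two kernels plays the part that Bergelson's intersectivity lemma \cite{Bergelson} plays there.

\begin{lemma}\label{alternate}
Suppose that $k$ takes values in $\{0,1\}$ and that $\int W_kW_k'>0$. Then $k=1$ on $B\times C$ for some infinite $B,C\subseteq G$.
\end{lemma}

\begin{proof}
Call a pair $(P,Q)$ of subsets of $G$ \emph{good} if $\int_{P\times Q}W_kW_k'>0$. Given a good pair, set
\[
\psi(q):=1_Q(q)\int_PW_k(p,q)W_k'(p,q)\,d\mu(p).
\]
This function is nonnegative and nonzero. Since $0\le W_k'\le1$, \eqref{kernel} gives
\[
m_b\,1_P(b)\int_{Q_b}\psi\,d\mu=\int\psi(q)\int_PW_k(p,q)\,d\mu(p)\,d\mu(q)\ge\int\psi^2\,d\mu>0 .
\]
So there are infinitely many $b\in P$ with $\int_{Q_b}\psi\,d\mu>0$, which says exactly that $(P,Q\cap Q_b)$ is good. By symmetry, there are infinitely many $c\in Q$ for which $(P\cap P_c,Q)$ is good.

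Start from the good pair $(G,G)$ and apply these two steps in turn, always choosing an element that has not been used before. Each new $b$ lies in $P_c$ for all earlier $c$, and each new $c$ lies in $Q_b$ for all earlier $b$.
\end{proof}

\subsection{Comparing the two orders}

Write $\wt W_k$ and $\wt W_k'$ for the conditional expectations of $W_k$ and $W_k'$ on $\cD\otimes\cD$.

\begin{lemma}\label{decouple}
Let $k(b,c)=f(bc)f'(cb)$ with $f,f'\in\ell^\infty(G)$ real. Then $W_k$ is $\cD\otimes\cB$-measurable, $W_k'$ is $\cB\otimes\cD$-measurable, and
\[
\int W_kW_k'=\int\wt W_k\wt W_k' .
\]
\end{lemma}

\begin{proof}
Fix $\psi\in\ell^\infty(G)$, and let $D\in\fD$ be given by \eqref{dual}. By \eqref{kernel} and approximation, $\int W_k\cdot(\varphi\otimes\psi)=\int\varphi D\,d\mu$ for every $\varphi\in L^1(\mu)$. The right-hand side does not change when $\varphi$ is replaced by $\E(\varphi\mid\cD)$. Thus $W_k=(\Pi\otimes I)W_k$, where $\Pi$ is the orthogonal projection of $L^2(\mu)$ onto $L^2(\cD)$. The function $c\mapsto\int f(pc)f'(cp)\varphi(p)\,d\mu(p)$ also has the form \eqref{dual} for bounded $\varphi$, so $W_k'=(I\otimes\Pi)W_k'$. Consequently
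\[
\langle W_k,W_k'\rangle=\langle(\Pi\otimes\Pi)W_k,W_k'\rangle=\langle\wt W_k,\wt W_k'\rangle .\qedhere
\]
\end{proof}

A finite-dimensional subspace of $L^2(\mu)$ that is invariant under left translations need not lie in $L^2(\cK)$. Such subspaces are the source of the counterexamples in Section \ref{counter}. The next lemma shows that the functions in $\fD$ correlate with them only through $\cK$.

\begin{lemma}\label{nolocal}
If $D\in\fD$, then $D-\E(D\mid\cK)$ is orthogonal to every finite-dimensional subspace of $L^2(\mu)$ that is invariant under left translations, and to every one that is invariant under right translations.
\end{lemma}

\begin{proof}
Let $V$ be finite-dimensional and invariant under left translations. Arrange an orthonormal basis of the complex conjugate space $\overline V$ as a column vector $e$. Then $e(gq)=\rho(g)e(q)$ for a unitary representation $\rho$, which we extend continuously to $X$. For every $g\in G$,
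\[
\int De\,d\mu=\int D(gq)\rho(g)e(q)\,d\mu(q)=\int D(gq)\rho(gq)\,\rho(q)^{-1}e(q)\,d\mu(q).
\]
The entries of $D\rho$ lie in $\fD$, so they are left convergent. Averaging over $g$ in a left F\o lner sequence and using \eqref{uniform}, we obtain
\begin{equation}\label{factor}
\int De\,d\mu=\Big(\int D\rho\,d\mu\Big)\int\rho(q)^{-1}e(q)\,d\mu(q).
\end{equation}
Both sides are continuous in $D\in L^2(\mu)$, so \eqref{factor} holds on all of $L^2(\cD)$. Apply it to $D-\E(D\mid\cK)$. The first factor on the right then vanishes, because $\rho$ is $\cK$-measurable.

For right translations, take $e$ to be a row vector with $e(qg)=e(q)\rho(g)$. Write $\rho(g)=\rho(q)^{-1}\rho(qg)$, and use right convergence in the same way.
\end{proof}

\begin{lemma}\label{single}
For $f\in L^\infty(\mu)$ and $D,D'\in\fD$,
\begin{align}
m_b\,D(b)\int f(bq)D'(q)\,d\mu(q)&=\int_{K^2}\wh f(xy)\wh D(x)\wh{D'}(y)\,dx\,dy,\label{left}\\
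m_b\,D(b)\int f(qb)D'(q)\,d\mu(q)&=\int_{K^2}\wh f(yx)\wh D(x)\wh{D'}(y)\,dx\,dy.\label{right}
\end{align}
Consequently, if $f\in\ell^\infty(G)$ is real and we write $x=\kappa(p)$ and $y=\kappa(q)$, then
\begin{itemize}
\item for $k(b,c)=f(bc)$ we have $\wt W_k(p,q)=\wt W_k'(p,q)=\wh f(xy)$;
\item for $k(b,c)=f(cb)$ we have $\wt W_k(p,q)=\wt W_k'(p,q)=\wh f(yx)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{nolocal} and Fact \ref{mixing}(ii), the left-hand side of \eqref{left} is unchanged when $D'$ is replaced by $\E(D'\mid\cK)$. The inner integral then equals $u(\kappa(b))$, where
\[
u(x)=\int_K\wh f(xy)\wh{D'}(y)\,dy
\]
is continuous. Since $m_b\,D(b)u(\kappa(b))=\int_K\wh Du$, we get \eqref{left}. The proof of \eqref{right} is the same, with right translations.

The functions $D\otimes D'$ span a dense subspace of $L^2(\cD\otimes\cD)$, and $\cK\subseteq\cD$. Thus \eqref{left} and \eqref{right} identify $\wt W_k$ in the two cases. With the roles of the two variables exchanged, \eqref{right} and \eqref{left}, in that order, identify $\wt W_k'$.
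\end{proof}

\begin{proof}[Proof of Theorem \ref{twosets} when $m(A)+m(A')>1$]
Put $f=1_A$, $f'=1_{A'}$ and $k(b,c)=f(bc)f'(cb)$. Define
\[
H(x,y):=\wh f(xy)+\wh{f'}(yx)-1 .
\]
We have $k\ge0$ and $k(b,c)\ge f(bc)+f'(cb)-1$. By Lemma \ref{single}, both $\wt W_k(p,q)$ and $\wt W_k'(p,q)$ are at least $H_+(\kappa(p),\kappa(q))$, where $H_+=\max(H,0)$. Lemma \ref{decouple} now gives
\begin{equation}\label{overlap}
\int W_kW_k'\ge\int_{K^2}H_+^2 .
\end{equation}
Since $\int H=m(A)+m(A')-1>0$, Lemma \ref{alternate} applies.
\end{proof}

\subsection{The case of density exactly one half}

If the two kernels do not overlap, we will find a single sequence that serves for both $B$ and $C$. As in the proof of the $B+B+t$ theorem \cite{KMRR2}, the choice of this sequence is guided by one limit point.

\begin{lemma}\label{clique}
Suppose that $k$ takes values in $\{0,1\}$, that $W_k$ is $\cD\otimes\cB$-measurable, and that for some $\eta>0$,
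\[
\int_{E\times E}W_k\ge\eta\,\mu(E)^2\qquad\text{for all }E\in\cD .
\]
Then there is an injective sequence $(b_n)$ in $G$ with $k(b_i,b_j)=1$ for all $i<j$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the countable family of finite intersections of sets $Q_b$, including $G$. For $P\in\mathcal P$, let $N_P\in\cB$ be the set of points $q$ in the closure of $P$ such that $k(b,q)=1$ for only finitely many group elements $b\in P$.

It suffices to find a point $q$ that lies in none of the $N_P$. Indeed, suppose that $b_1,\dots,b_n$ have been chosen with $k(b_i,q)=1$ for all $i$, and put $P=\bigcap_{i\le n}Q_{b_i}$. Then $q$ lies in the closure of $P$ but not in $N_P$. So there is a new element $b_{n+1}\in P$ with $k(b_{n+1},q)=1$, and the construction continues.

Suppose instead that the $N_P$ cover $X$. Choose $P_1,\dots,P_r\in\mathcal P$ such that $N=\bigcup_iN_{P_i}$ has $\mu(N)>1-\eta$. By dominated convergence, $\int_{N_P}k(b,q)\,d\mu(q)$ tends to $0$ as $b$ leaves the finite subsets of $P$. Hence $\int_{P\times N_P}W_k=0$ by \eqref{kernel}. As $W_k$ is nonnegative and $\cD\otimes\cB$-measurable, it vanishes almost everywhere on $P^*\times N_P$, where
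\[
P^*:=\{p\in X:\E(1_P\mid\cD)(p)>0\}\in\cD .
\]
Note that $P^*$ contains the closure of $P$, and hence $N_P$, up to a null set.

Let $E$ be an atom of the partition generated by $P_1^*,\dots,P_r^*$. For each $i$, either $E\subseteq P_i^*$ or $E\cap N_{P_i}$ is null. Therefore $W_k$ vanishes almost everywhere on $E\times(E\cap N)$, and
\[
\eta\,\mu(E)^2\le\int_{E\times E}W_k\le\mu(E)\,\mu(E\setminus N).
\]
Thus $\mu(E\setminus N)\ge\eta\mu(E)$. Summing over the atoms gives $\mu(X\setminus N)\ge\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosets} when $A=A'$ and $m(A)=\frac12$]
Let $f=1_A$ and $k(b,c)=f(bc)f(cb)$. By Lemma \ref{alternate} we may assume that $\int W_kW_k'=0$. Then $H\le0$ by \eqref{overlap}, while $\int H=0$. So $H=0$ almost everywhere, that is,
\[
\wh f(z)+\wh f(x^{-1}zx)=1\qquad\text{for almost all }(x,z)\in K^2 .
\]
Integrating in $x$ shows that $\wh f$ is invariant under conjugation, and hence that $\wh f=\frac12$.

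Since $k(b,c)\le f(bc)$, Lemma \ref{single} shows that $\wt W_k$ and $\wt W_k'$ take values in $[0,\frac12]$. Their product vanishes by Lemma \ref{decouple}, so $\wt W_k+\wt W_k'\le\frac12$. On the other hand, Fact \ref{mixing}(i) gives
\[
\int W_k=m_b\int f(q)f(b^{-1}qb)\,d\mu(q)=\|\E(f\mid\cI)\|_2^2\ge\tfrac14 .
\]
As $k$ is symmetric, $W_k'(p,q)=W_k(q,p)$, and so $\int W_k'\ge\frac14$ too. It follows that $\wt W_k+\wt W_k'=\frac12$ almost everywhere. For $E\in\cD$ we conclude that
\[
\int_{E\times E}W_k=\frac12\int_{E\times E}(W_k+W_k')=\frac14\,\mu(E)^2 .
\]
Lemma \ref{clique} yields an injective sequence with $b_ib_j\in A$ for all $i\ne j$. Let $B$ consist of its terms of odd index and $C$ of its terms of even index.
\end{proof}

\section{A one-conjugate result for sets of positive Banach density}\label{oneconj}

We prove Theorem \ref{conjugate} by enlarging $A$ to a finite union of copies of itself and then applying Ramsey's theorem. This scheme was used with translates for the one-shift theorem of \cite{DGJLLM}. Here the copies are conjugates. Their union need not have large density, but it can be made almost invariant under conjugation, and that is enough.

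\begin{lemma}\label{fatten}
For $A\subseteq G$ and $\epsilon>0$, there is a finite $S\subseteq G$ such that $A'=\bigcup_{g\in S}gAg^{-1}$ satisfies $m(hAh^{-1}\setminus A')<\epsilon$ for all $h\in G$.
\end{lemma}

\begin{proof}
Choose $S$ so that $m(A')$ differs by less than $\epsilon$ from its supremum over all finite $S$, and compare $S$ with $S\cup\{h\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjugate}]
Take $m$ with $\alpha:=m(A)>0$, and take $S$ and $A'$ from Lemma \ref{fatten} with $\epsilon=\alpha^2/4$. Put $f=1_A$ and
\[
k(b,c)=1_A(bc)1_{A'}(cb),\qquad l(b,c)=1_A(bc)\big(1-1_{A'}(cb)\big).
\]
Since $cb=b^{-1}(bc)b=c(bc)c^{-1}$, we have
\[
m_c\,l(b,c)=m(b^{-1}Ab\setminus A')<\epsilon,\qquad m_b\,l(b,c)=m(cAc^{-1}\setminus A')<\epsilon
\]
for each fixed $b$ and each fixed $c$, respectively. So $\wt W_l$ and $\wt W_l'$ are nonnegative, with integrals at most $\epsilon$. As $k(b,c)=f(bc)-l(b,c)$, Lemmas \ref{decouple} and \ref{single} give
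\[
\int W_kW_k'=\int\big(\wh f(xy)-\wt W_l\big)\big(\wh f(xy)-\wt W_l'\big)\ge\int_K\wh f^{\,2}-2\epsilon\ge\frac{\alpha^2}2 .
\]
By Lemma \ref{alternate}, there are injective sequences $(b_i)$ and $(c_j)$ with $b_ic_j\in A$ and $c_jb_i\in A'$ for all $i,j$.

Color each pair $i<j$ by some $(u,v)\in S^2$ for which $c_jb_i\in uAu^{-1}$ and $c_ib_j\in vAv^{-1}$. Ramsey's theorem provides an infinite set of indices on which the color $(u,v)$ is constant. Split it into disjoint infinite sets $I$ and $J$, and put
\[
B=\{b_iu:i\in I\},\qquad C=\{u^{-1}c_j:j\in J\},\qquad g=u^{-1}v .
\]
Then $BC\subseteq A$. The element $u^{-1}c_jb_iu$ of $CB$ lies in $A$ if $i<j$, and in $gAg^{-1}$ if $i>j$.
\end{proof}

\section{Counterexamples}\label{counter}

Theorems \ref{sharp} and \ref{groups}(a) both come from a function that is rotated by left translations and fixed by right translations. Infinite conjugacy classes are known to separate left density from right density; see \cite[Proposition 7.6]{BR}. We need to separate the two kinds of translation along a single two-sided F\o lner sequence.

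\begin{fact}[Neumann \cite{Neumann}]\label{neumann}
No group is a union of finitely many cosets of subgroups of infinite index.
\end{fact}

\begin{lemma}\label{theta}
Let $\rho:G\to L$ be a homomorphism with dense image in a compact metrizable group, and suppose that $\rho$ is trivial on $\FC(G)$. Then there are a two-sided F\o lner sequence $(\Phi_n)$ and a map $\theta:G\to L$ with the following properties, where $T=\bigcup_n\Phi_n$.
\begin{enumerate}
\item[(i)] For each $b\in G$, we have $\theta(bc)=\rho(b)\theta(cb)$ for all but finitely many $c$ such that $bc,cb\in T$.
\item[(ii)] The pair $(\theta,\rho)$ is equidistributed in $L\times L$ along $(\Phi_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets that contain the identity and exhaust $G$. Choose nonempty finite sets $F_n$ with
\begin{equation}\label{folner}
\sum_{g\in S_n}\big(|gF_n\triangle F_n|+|F_ng\triangle F_n|\big)<\frac{|F_n|}n ,
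\end{equation}
and put $E_n=S_nF_n\cup F_nS_n$. We choose $g_n\in G$ recursively so that the sets $E_ng_nE_n$ are pairwise disjoint and
\[
g_n^{-1}wg_n\notin E_nE_n^{-1}\qquad\text{for all }w\in E_n^{-1}E_n\setminus\FC(G).
\]
The first requirement excludes finitely many elements. The second excludes finitely many cosets of centralizers, each of infinite index. So the choice is possible by Fact \ref{neumann}.

If $ug_nv=u'g_nv'$ with $u,u',v,v'\in E_n$, then $g_n^{-1}u'^{-1}ug_n=v'v^{-1}$. Hence $u'^{-1}u\in\FC(G)$ and $\rho(u)=\rho(u')$. We may therefore define $\theta(ug_nv)=\rho(u)$ for $u,v\in E_n$, and extend $\theta$ arbitrarily to $G$. Then
\begin{equation}\label{equiv}
\theta(gt)=\rho(g)\theta(t),\quad\theta(tg)=\theta(t)\qquad(g\in S_n,\ t\in F_ng_nF_n).
\end{equation}

We find $\Phi_n$ inside $F_ng_nF_n$ by Namioka's argument \cite{Namioka}. Let $\nu$ be the distribution of $ug_nv$, where $u,v$ are independent and uniform on $F_n$. By \eqref{folner},
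\[
\sum_{g\in S_n}\big(\|g\nu-\nu\|_1+\|\nu g-\nu\|_1\big)<\frac1n .
\]
The level sets $\Lambda_r=\{t:\nu(t)>r\}$ satisfy $\int_0^\infty|\Lambda_r|\,dr=1$ and $\int_0^\infty|g\Lambda_r\triangle\Lambda_r|\,dr=\|g\nu-\nu\|_1$, and likewise on the right. So some nonempty $\Lambda_r$ satisfies \eqref{folner} in place of $F_n$. Call it $\Phi_n$.

To prove (i), fix $b$. Apart from finitely many $c$, if $bc$ and $cb$ lie in $T$, then they lie in sets $\Phi_n$ with $b^{-1}\in S_n$. Then \eqref{equiv} gives $\theta(c)=\rho(b)^{-1}\theta(bc)$ and $\theta(c)=\theta(cb)$.

To prove (ii), let $\sigma$ be a weak* limit point of the distributions of $(\theta,\rho)$ on $\Phi_n$. By \eqref{equiv}, $\sigma$ is invariant under $(x,s)\mapsto(x,sa)$ and $(x,s)\mapsto(ax,as)$ for $a\in\rho(G)$, and hence for all $a\in L$. The first invariance shows that $s$ is Haar distributed and independent of $x$. The second shows that $x$ is Haar distributed.
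\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(a)]
Let $\rho:G\to U(d)$ be a nontrivial representation that is trivial on $\FC(G)$, and let $L$ be the closure of its image. Take $\theta$ and $T$ from Lemma \ref{theta}. Fix $s\in L\setminus\{1\}$, put $r=\frac15\|s-1\|$ in the operator norm, and define
\[
A=\{t\in T:\|\theta(t)-1\|<r,\ \|\rho(t)-s\|<r\}.
\]
By (ii), $\BD(A)>0$. Suppose that $BC\cup CB\subseteq A$ with $B,C$ infinite. For $b\in B$, property (i) gives $c\in C$ with $\rho(b)=\theta(bc)\theta(cb)^{-1}$, so $\|\rho(b)-1\|<2r$. In the same way, $\|\rho(c)-1\|<2r$ for $c\in C$. Hence $\|\rho(bc)-1\|<4r$. Since $\|\rho(bc)-s\|<r$, this contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that there is a surjective homomorphism $\rho:G\to\mathbb F_2^n$ that is trivial on $\FC(G)$. Take $\theta$, $T$ and the F\o lner sequence from Lemma \ref{theta}. For each nonzero $s\in\mathbb F_2^n$, choose a linear functional $\lambda_s$ with $\lambda_s(s)=1$, and put
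\[
A=\{t\in T:\rho(t)\ne0,\ \lambda_{\rho(t)}(\theta(t))=0\}.
\]
By (ii), the density of $A$ along the F\o lner sequence is $\frac12(1-2^{-n})$.

Suppose that $BC\cup CB\subseteq A$ with $B,C$ infinite. After passing to infinite subsets, $\rho$ takes a constant value $\beta$ on $B$ and a constant value $\gamma$ on $C$. Then $s=\beta+\gamma$ is nonzero, and $\lambda_s\circ\theta$ vanishes on $BC\cup CB$. By (i), $\beta=\theta(bc)-\theta(cb)$ for some $b\in B$ and $c\in C$, so $\lambda_s(\beta)=0$. Symmetrically, $\lambda_s(\gamma)=0$. This contradicts $\lambda_s(s)=1$.

For $G=D_\infty^n$ we have $\FC(G)=\Z^n$, with quotient $\mathbb F_2^n$. For a single group that works for all $n$, let $V=\bigoplus_{\mathbb N}\mathbb F_2$ and let $G=\big(\bigoplus_V\mathbb F_2\big)\rtimes V$ be the restricted wreath product, which is locally finite. Conjugating $(\phi,v)$ by the basis element $\delta_x$ adds $\delta_x+\delta_{x+v}$ to $\phi$. So $(\phi,v)$ has infinitely many conjugates when $v\ne0$. The projection $G\to V$ is therefore trivial on $\FC(G)$, and $V$ maps onto every $\mathbb F_2^n$.
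\end{proof}

\begin{rmk}\label{dihedral}
The value $\frac12-2^{-n-1}$ is the exact threshold for $G=D_\infty^n$. Suppose that $m(A)$ exceeds it, and put $N=\Z^n$. If $m(A\cap N)>0$, apply Theorem \ref{twosets} in the abelian group $N$, with the mean $2^nm$ and the sets $A\cap N$ and $N$. Otherwise $m(A\cap tN)>2^{-n-1}$ for some coset $tN$. The abelian group $G/N$ is a quotient of $K$. With $f=f'=1_A$, the integral of $H$ over the pairs $(x,y)$ for which $xy$ maps to $tN$ is $2m(A\cap tN)-2^{-n}>0$. Now \eqref{overlap} and Lemma \ref{alternate} give a two-sided product set in $A$.
\end{rmk}

\section{The minimally almost periodic case}\label{map}

For the next lemma and the proof of Theorem \ref{groups}(b), assume that $G/Z(G)$ is minimally almost periodic. The closure of $\kappa(Z(G))$ is central in $K$, and $G/Z(G)$ maps densely into the compact quotient. By the Peter--Weyl theorem that quotient is trivial. Thus $K$ is abelian and $\cK\subseteq\cI$.

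\begin{lemma}\label{vdc}
Let $f,F\in L^\infty(\mu)$ be real, with $\E(F\mid\cI)=0$. Then for all $D,D'\in\fD$,
\[
m_b\,D(b)\int f(bq)F(qb)D'(q)\,d\mu(q)=0 .
\]
\end{lemma}

\begin{proof}
We may assume that all four functions are bounded by $1$. The quantity in the statement equals $J=m_b\,D(b)\langle v_b,f\rangle$, where $v_b(q)=F(b^{-1}qb)D'(b^{-1}q)$. We use van der Corput's argument. Fix a two-sided F\o lner sequence $(\Phi_n)$. Replace $b$ by $bh$, average over $h\in\Phi_n$, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{corput}
|J|^2\le\E_{h,h'\in\Phi_n}\,m_b\,|\langle v_{bh},v_{bh'}\rangle| .
\end{equation}
Write $F^h(q)=F(h^{-1}qh)$ and $D_{h,h'}(q)=D'(h^{-1}q)\overline{D'(h'^{-1}q)}$. The substitution $q\mapsto bq$ shows that
\[
\langle v_{bh},v_{bh'}\rangle=\int(F^hF^{h'})(qb)\,D_{h,h'}(q)\,d\mu(q).
\]
By Lemma \ref{algebra}, $D_{h,h'}\in\fD$. By Lemma \ref{nolocal} and Fact \ref{mixing}(ii), we may replace it by $\E(D_{h,h'}\mid\cK)$ when taking the mean of the absolute value in $b$. Hence
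\begin{equation}\label{reduce}
m_b\,|\langle v_{bh},v_{bh'}\rangle|\le\|\E(F^hF^{h'}\mid\cK)\|_1\le\|\E(F^hF^{h'}\mid\cI)\|_1 .
\end{equation}

Put $\phi_q(g)=\E(FF^g\mid\cI)(q)$, so that $\E(F^hF^{h'}\mid\cI)(q)=\phi_q(h^{-1}h')$. Since $G$ is countable, $\phi_q$ is a positive definite function on $G/Z(G)$ for almost every $q$. Thus $\phi_q(g)=\langle\pi_q(g)w_q,w_q\rangle$ for a unitary representation $\pi_q$ of $G/Z(G)$ and a vector $w_q$.

By Fact \ref{mixing}(i), $\E_{g\in\Phi_n}\phi_q(g)$ converges to the squared norm of the invariant part of $w_q$. By dominated convergence, the integral of this limit over $q$ is $\|\E(F\mid\cI)\|_2^2=0$. So for almost every $q$, the vector $w_q$ is orthogonal to the invariant vectors. By minimal almost periodicity, it is then orthogonal to every finite-dimensional invariant subspace. Fact \ref{mixing}(ii) and the right-hand version of \eqref{uniform} give
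\[
\E_{h,h'\in\Phi_n}|\phi_q(h^{-1}h')|\longrightarrow0
\]
for almost every $q$. Integrating in $q$ and using \eqref{corput} and \eqref{reduce}, we get $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(b)]
Take $m$ with $m(A)>0$. Put $f=1_A$, $f_1=\E(f\mid\cI)$, $u=ff_1$ and $k(b,c)=f(bc)f(cb)$. Note that $f_1(qb)=f_1(bq)$. For $D,D'\in\fD$, Lemma \ref{vdc} with $F=f-f_1$ therefore gives
\[
\int W_k\cdot(D\otimes D')=m_b\,D(b)\int u(bq)D'(q)\,d\mu(q).
\]
By \eqref{left}, $\wt W_k(p,q)=\wh u(\kappa(p)\kappa(q))$. Since $k$ is symmetric and $K$ is abelian, $\wt W_k'=\wt W_k$. Lemma \ref{decouple} yields
\[
\int W_kW_k'=\int_K\wh u^{\,2}\ge\Big(\int ff_1\,d\mu\Big)^2=\|f_1\|_2^4\ge m(A)^4>0 ,
\]
and Lemma \ref{alternate} completes the proof.
\end{proof}

\begin{cor}
Let $G$ be infinite, finitely generated and virtually solvable. Then every $A\subseteq G$ with $\BD(A)>0$ contains a two-sided product set if and only if $Z(G)$ has finite index in $G$.
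\end{cor}

\begin{proof}
Suppose that $Z=Z(G)$ has finite index and $m(A)>0$. Then $m(t^{-1}A\cap Z)>0$ for some $t$. Apply Theorem \ref{twosets} in $Z$, with the normalized restriction of $m$ and the sets $t^{-1}A\cap Z$ and $Z$. We obtain infinite $B,C\subseteq Z$ with $(tB)C=C(tB)\subseteq A$.

If $Z$ has infinite index, then so does the centralizer of one of the finitely many generators. So $G/\FC(G)$ is a nontrivial virtually solvable group. It has a nontrivial finite or abelian quotient, and Theorem \ref{groups}(a) applies.
\end{proof}

Theorem \ref{groups} does not classify all amenable groups, since it says nothing when $G/\FC(G)$ is minimally almost periodic and $G/Z(G)$ is not. The first case to consider is $G=\FC(G)$.

\begin{question}
In which countably infinite groups with finite conjugacy classes does every set of positive Banach density contain a two-sided product set?
\end{question}

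Each group also has its own threshold: the supremum of $\BD(A)$ over the sets $A$ that contain no two-sided product set. Remark \ref{dihedral} computes it for $D_\infty^n$. For the discrete Heisenberg group, our theorems show only that it lies in $(0,\frac12]$.

\begin{question}
What is the threshold of the discrete Heisenberg group?
\end{question}

\end{document}
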